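# Compactness of isospectral flat surfaces without determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y.-H. Kim's theorem that the flat metrics with a given Dirichlet spectrum on a compact bordered surface form a compact set in the $C^\infty$ topology. The proof uses no determinants, uniformization, moduli spaces or wave trace. Pinching is excluded by an elementary lower bound for the heat trace, obtained by measuring the positions in which the convex hull of a Brownian loop fits inside the surface.

## 1. Introduction

**Theorem 1.** *Let $\Sigma$ be a compact connected orientable surface with nonempty boundary, and let $g_n$ be smooth flat metrics on $\Sigma$ with the same Dirichlet spectrum. After passing to a subsequence, there are diffeomorphisms $F_n$ of $\Sigma$ such that $F_n^*g_n$ converges in $C^\infty$, up to the boundary, to a flat metric with that spectrum.*

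For $\chi(\Sigma)<0$ this is the main theorem of Kim [Ki]. Our proof needs no assumption on $\chi(\Sigma)$.

### Previous work

Melrose [M1, M2] used heat invariants to bound all derivatives of the boundary curvature of isospectral plane domains. These bounds do not prevent a neck from pinching. Osgood, Phillips and Sarnak [OPS1, OPS2] excluded pinching for plane domains using the determinant of the Laplacian, and Melrose [M2] gave another argument using the first positive singularity of the wave trace. Khuri [Kh] showed that the properness statement behind [OPS2] fails in positive genus.

Kim's proof is the only one I know for arbitrary genus. It shows that $-\log\det\Delta$ is proper on the moduli space of bordered hyperbolic surfaces, using the thick–thin decomposition and an insertion lemma. It then shows that the hyperbolic and flat uniformizations depend continuously on each other. Finally, it controls the conformal factor through the Polyakov–Alvarez formula, Melrose's bounds and Dirichlet-to-Neumann estimates. The recent Steklov analogue for plane domains [JW] also goes through determinants and hyperbolic moduli.

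### What is new

Of those ingredients we keep only Melrose's formula for the heat invariants. We combine it with the classical compactness theorem for closed manifolds and two new elementary estimates. One is a lower bound for the length of each boundary component (Lemma 5). The other is the following inequality.

Let $M$ be a compact oriented flat surface with smooth nonempty boundary. Write $A$ for its area, $L$ for its boundary length, $k$ for the geodesic curvature of $\partial M$, and $Z(t)=\sum_j e^{-t\lambda_j}$ for its Dirichlet heat trace. For $z\in\partial M$, let $\tau(z)\in(0,\infty]$ be the distance that the inward normal geodesic from $z$ travels before it meets $\partial M$ again. Put
$$N(r)=\operatorname{length}\{z\in\partial M:\tau(z)\le r\}.$$

**Theorem 2.** *There are absolute constants $c_*,C_*>0$ such that, for every such $M$ and every $t>0$,*
$$Z(t)\ \ge\ \frac{A}{4\pi t}-\frac{L}{8\sqrt{\pi t}}-C_*\int_{\partial M}|k|\,ds+c_*\frac{N(\sqrt t)}{\sqrt t}.$$

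On an isospectral family this gives $N(r)\le Cr$. But two boundary arcs of bounded curvature that almost touch stay within distance $r$ of each other over a length of order at least $\sqrt r$. Hence necks cannot pinch.

Several of the tools have earlier sources. Brownian loops enter the subject in [Ka], and Goldman [Go] related heat traces to their convex hulls. Measuring the positions of a convex body is classical integral geometry [S]. Lemma 5 uses a tube estimate of Heintze–Karcher type [HK]. Combining heat invariants with Cheeger–Gromov compactness is familiar for closed manifolds [BPP].

### The two quoted results

**(H) Heat invariants** (Melrose [M1, M2]; see also [HZ, §1.1]). *As $t\to0$,*
$$Z(t)\sim\frac{A}{4\pi t}-\frac{L}{8\sqrt{\pi t}}+\sum_{j\ge0}a_jt^{j/2},$$
*and for $m\ge0$,*
$$a_{2m+1}=\int_{\partial M}\Big(c_m\,(k^{(m)})^2+Q_m(k,\dots,k^{(m-1)})\Big)\,ds .$$
*Here $c_m\ne0$ is a universal constant, $Q_0=0$, and $Q_m$ is a universal polynomial of weight $2m+2$, where the arclength derivative $k^{(j)}$ has weight $j+1$.*

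Melrose states this for plane domains. Heat coefficients are integrals of universal local expressions [Gi], so the formula is the same on every flat surface.

**(CG) Cheeger–Gromov compactness** ([Ch] and [Ha, Theorem 2.3]). *Consider a sequence of closed connected Riemannian surfaces. Suppose the diameters are bounded above, the areas are bounded away from zero, and the curvature and each of its covariant derivatives are uniformly bounded. Then a subsequence is isometric to a sequence $(X,g_n)$, with $X$ fixed and $g_n$ converging in $C^\infty$ to a Riemannian metric.*

**Notation.** We identify the plane with $\mathbb C$, and $i$ also denotes rotation by a right angle in tangent planes of $M$. When a boundary curve is developed into the plane, we write it as $\gamma(s)$, with $s$ arclength and outward normal $\nu=e^{i\varphi(s)}$. Thus $\gamma'=i\nu$ and $\varphi'=k$.

## 2. Proof of Theorem 2

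A *frame* is an orientation-preserving linear isometry $u:\mathbb C\to T_xM$, with $x$ in the interior of $M$. Frames carry the measure $\mu=dA\,d\alpha/2\pi$, where $\alpha$ is the rotation angle. Its total mass is $A$.

Let $\Omega_u$ be the set of $v\in\mathbb C$ such that the geodesic from $x$ with initial velocity $uv$ stays in the interior of $M$ during the time interval $[0,1]$. This set is open and star-shaped about $0$. Since $M$ is flat,
$$e_u:\Omega_u\to M,\qquad e_u(v)=\exp_x(uv),$$
is a local isometry. It need not be injective.

For a compact convex set $K\subset\mathbb C$ containing $0$, let $|K|$ be its area, $h(\theta)=\max_{v\in K}\operatorname{Re}(ve^{-i\theta})$ its support function, and $\bar h$ the mean of $h$. Call $K$ *$r$-round* if $3r<h<4r$ everywhere.

**Lemma 3.** *For every such $K$,*
$$\mu\{u:K\not\subset\Omega_u\}\ \le\ L\bar h+\frac{|K|}{2\pi}\int_{\partial M}|k|\,ds .$$
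*If $K$ is $r$-round, one may subtract $2rN(r)$ from the right side.*

*Proof.* By approximating $K$ from outside, we may assume that $0$ is interior to $K$ and that $\partial K$ is smooth with positive curvature. The point of $\partial K$ with outward normal $e^{i\theta}$ is $q(\theta)=(h+ih')e^{i\theta}$. With $\rho=h+h''>0$, we have
$$q'=i\rho e^{i\theta},\qquad \int_0^{2\pi}h\rho\,d\theta=2|K|.$$

*First contact.* Suppose $K\not\subset\Omega_u$, and let $\sigma\in(0,1]$ be the least number with $\sigma K\not\subset\Omega_u$. Then the interior of $\sigma K$ lies in $\Omega_u$, but some point $\sigma q(\theta)$ does not. The corresponding geodesic reaches a point $z\in\partial M$ at time $1$.

Near $z$, the surface is isometric to the region on one side of a smooth plane curve. In such a chart, $e_u$ is a rigid motion on the part of $\operatorname{int}(\sigma K)$ near $\sigma q(\theta)$, and it places this part on that side of the curve. So the two boundaries are tangent at $z$, with the same outward normal.

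Consequently $u$ is determined by $(z,\theta,\sigma)$. Start at $z$ with the frame sending $e^{i\theta}$ to $\nu(z)$, and parallel transport it for unit time along the geodesic with velocity $-\sigma(h+ih')\nu(z)$. This rule defines a smooth map $\Phi$ on the open set of triples for which the geodesic stays in the interior after leaving $z$. Every frame with $K\not\subset\Omega_u$ is a value of $\Phi$ with $\sigma\le1$.

*The Jacobian.* Develop a neighbourhood of this geodesic into the plane, with $z=\gamma(s)$. The angle and base point of $u$ are
$$\alpha=\varphi(s)-\theta,\qquad x=\gamma(s)-\sigma e^{i\alpha}q(\varphi(s)-\alpha).$$
The substitution $(s,\theta)\mapsto(s,\alpha)$ preserves measure. At fixed $\alpha$,
$$\partial_sx=(1-\sigma k\rho)\,i\nu,\qquad \partial_\sigma x=-(h+ih')\,\nu .$$
So the absolute Jacobian of $\Phi$ is $h|1-\sigma k\rho|\le h+\sigma|k|h\rho$. The measure of an image is at most the integral of the Jacobian, hence
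$$\mu\{u:K\not\subset\Omega_u\}\le\frac1{2\pi}\int_{\partial M}\int_0^{2\pi}\int_0^1\big(h+\sigma|k|h\rho\big)\,d\sigma\,d\theta\,ds. \tag{1}$$
Evaluating the integral gives the first assertion.

*The gain.* Suppose $K$ is $r$-round. Then $h'^2=|q|^2-h^2<7r^2$, so the point $q-he^{i\theta}=ih'e^{i\theta}$ has modulus less than $3r$ and is interior to $K$. Thus the inward normal segment of length $\sigma h$ from $\sigma q$ lies in $\operatorname{int}(\sigma K)$, apart from its initial point. At a first contact, $e_u$ maps this segment to the inward normal geodesic from $z$. Therefore
$$\tau(z)>\sigma h>3r\sigma .$$
If $\tau(z)\le r$, only values $\sigma<1/3$ occur. For these $z$ we may omit $1/3\le\sigma\le1$ from (1). This saves at least $\frac23\bar hN(r)\ge2rN(r)$. ∎

*Proof of Theorem 2.* Let $\beta$ be the planar Brownian bridge from $0$ to $0$ of duration $t$, normalized by the heat kernel $(4\pi t)^{-1}e^{-|v|^2/4t}$. Let $K_t$ be its convex hull, and let $p_t$ denote Dirichlet heat kernels.

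The local isometry $e_u$ takes Brownian motion from $0$, until it leaves $\Omega_u$, to Brownian motion from $x$ that has not yet met $\partial M$. Comparing the probabilities of lying at time $t$ in a small disk about $0$ and in its image gives
$$p_t^M(x,x)\ \ge\ p_t^{\Omega_u}(0,0)=\frac{\mathbb P(\beta\subset\Omega_u)}{4\pi t}\ \ge\ \frac{\mathbb P(K_t\subset\Omega_u)}{4\pi t}.$$
Integrating over frames,
$$4\pi t\,Z(t)\ \ge\ A-\mathbb E\,\mu\{u:K_t\not\subset\Omega_u\}. \tag{2}$$

The hull $K_t$ has the law of $\sqrt t\,K_1$. By the reflection principle, its support function satisfies $\mathbb P(h(\theta)>a)=e^{-a^2/t}$ for $a>0$. Hence
$$\mathbb E\,\bar h=\frac{\sqrt{\pi t}}2,\qquad \mathbb E|K_t|=t\,\mathbb E|K_1|<\infty.$$

The probability $p$ that $K_t$ is $\sqrt t$-round does not depend on $t$. To see that $p>0$, take $t=1$ and consider the loop that runs radially to the circle of radius $7/2$, once around it, and back. With positive probability $\beta$ stays uniformly within $1/4$ of this loop, and then $3<h<4$.

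Lemma 3 and (2) now give
$$4\pi t\,Z(t)\ \ge\ A-\frac{\sqrt{\pi t}}2L-\frac{t\,\mathbb E|K_1|}{2\pi}\int_{\partial M}|k|\,ds+2p\sqrt t\,N(\sqrt t).$$
Divide by $4\pi t$. ∎

## 3. Uniform bounds on an isospectral family

From now on $M$ ranges over flat surfaces diffeomorphic to $\Sigma$ with one fixed Dirichlet spectrum. Constants are uniform over this family.

By (H), the numbers $A$, $L$ and $B=\int_{\partial M}k^2\,ds$ are fixed, and $\int_{\partial M}|k|\,ds\le\sqrt{BL}$. Moreover,
$$Z(t)-\frac{A}{4\pi t}+\frac{L}{8\sqrt{\pi t}}$$
is one fixed function, bounded on $(0,1]$. Theorem 2 with $t=r^2$ therefore yields
$$N(r)\le Cr\qquad(0<r\le1). \tag{3}$$

**Lemma 4.** *The diameter of $M$ is uniformly bounded.*

*Proof.* If $\operatorname{dist}(x,\partial M)>R$, then $\exp_x$ is a local isometry on the closed Euclidean disk $D_R$. Let $f>0$ be the pullback of the first eigenfunction of $M$, and let $v\ge0$ be the first Dirichlet eigenfunction of $D_R$. Green's formula gives
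$$\big(\lambda_1(D_R)-\lambda_1(M)\big)\int_{D_R}fv=-\int_{\partial D_R}f\,\partial_\nu v\ \ge0 .$$
So every point lies within $R_0=\sqrt{\lambda_1(D_1)/\lambda_1(M)}$ of $\partial M$. The closed $R_0$-neighbourhoods of the $b$ boundary components thus cover the connected surface $M$, and $\operatorname{diam}M\le2bR_0+L$. ∎

For a plane domain the next lemma is immediate, because each boundary component has $\int|k|\ge2\pi$. On a general flat surface a component can have arbitrarily small total curvature, so an argument is needed.

**Lemma 5.** *Every boundary component has length at least a uniform constant $\ell_0>0$.*

*Proof.* Otherwise there is a sequence of surfaces with $\partial M=S\sqcup\Gamma$, where $S$ is a nonempty union of components whose total length $|S|$ tends to $0$, and every component of $\Gamma$ has length at least some fixed $\ell>0$. Since $L$ is fixed, $\Gamma$ is nonempty.

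We first attach a flat collar of uniform width outside $\Gamma$. Fix $\eta\in(0,\ell]$ with $B\eta\le1/4$, and develop a component of $\Gamma$ as a curve $\gamma:\mathbb R\to\mathbb C$. By Cauchy–Schwarz, its normal angle $\varphi$ varies by at most $1/2$ on any interval of length $\eta$. Put
$$\psi(s)=\frac1\eta\int_s^{s+\eta}\varphi,\qquad E(s,r)=\gamma(s)+re^{i\psi(s)}\quad(0\le r\le\eta).$$
Then $|\psi-\varphi|\le1/2$ and $|\psi'|\le1/(2\eta)$. So $\|dE\|\le2$, and the Jacobian of $E$ is $\cos(\varphi-\psi)+r\psi'\ge1/3$. In particular, $|dE(v)|\ge|v|/6$ for all $v$.

Shifting $s$ by the length of the component changes $E$ by a rigid motion. The pullback metric therefore descends to a flat metric on $\Gamma\times[0,\eta]$. Gluing this collar to $M$ gives a smooth flat surface $M'$, since locally the two pieces lie on opposite sides of the same plane curve. Any path crossing the collar has length at least $\delta=\eta/6$.

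Let $d=\operatorname{dist}(S,\Gamma)$, which is bounded by Lemma 4, and let
$$U=\{x\in M':\operatorname{dist}(x,S)<d+\delta\}.$$
This set misses the outer edge of the collar. So a shortest path from a point of $U$ to $S$ meets $\partial M'$ only at its end, and is a geodesic normal to $S$. The normal exponential map has absolute Jacobian $|1-rk|$, whence
$$\operatorname{area}U\le\int_S\int_0^{d+\delta}(1+r|k|)\,dr\,ds\le C\big(|S|+\sqrt{B|S|}\big)\longrightarrow0 .$$
On the other hand, let $s_0$ be a point of $\Gamma$ nearest to $S$. Then $U$ contains the collar rectangle $|s-s_0|<\delta/4$, $0<r<\delta/4$, whose area is at least $\delta^2/24$. This is a contradiction. ∎

Melrose's induction now applies.

**Lemma 6.** *Every derivative $k^{(m)}$, $m\ge0$, is uniformly bounded.*

*Proof.* By Lemma 5, smooth functions on $\partial M$ satisfy
$$\|f\|_\infty^2\le\ell_0^{-1}\|f\|_2^2+2\|f\|_2\|f'\|_2 . \tag{4}$$
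So it suffices to bound each $\|k^{(m)}\|_2$, and we know that $\|k\|_2^2=B$.

Let $m\ge1$, assume the $L^2$ bounds through order $m-1$, and put $f=k^{(m-1)}$. Derivatives of order below $m-1$ are bounded pointwise by (4). Counting weights, $Q_m$ has degree at most $(2m+2)/m\le4$ in $f$. Hence (H) and (4) give
$$\|f'\|_2^2\le C\Big(1+\int_{\partial M} f^4\Big)\le C'\big(1+\|f\|_\infty^2\big)\le C''\big(1+\|f'\|_2\big).$$
This bounds $\|f'\|_2=\|k^{(m)}\|_2$. ∎

## 4. Proof of Theorem 1

Write $M_n=(\Sigma,g_n)$, and let $k_n,\tau_n,N_n$ be the corresponding functions.

**Step 1: a limit inside a closed surface.** Fix $a>0$ with $a|k_n|\le1/2$ for all $n$. Fix a smooth function $f:[0,a]\to[0,a]$ with $f(r)=r$ near $0$ and $f$ constant near $a$. Attach to $M_n$ an outer collar $\partial M_n\times[0,a]$ with metric
$$dr^2+\big(1+f(r)k_n(s)\big)^2ds^2 .$$
Near $r=0$ this is the expression of the flat metric in normal coordinates, so the gluing is smooth. Near $r=a$ it is a product. Doubling along $r=a$ therefore gives a smooth closed surface containing $M_n$.

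These closed surfaces have area at least $A$. By Lemmas 4 and 6 they satisfy the other hypotheses of (CG). Passing to a subsequence, we may regard $M_n$ as a domain in $(X,g_n)$, where $X$ is fixed and the extended metrics $g_n$ converge smoothly to a metric $g$.

Let $Y$ be a disjoint union of copies of $\mathbb R/\mathbb Z$, one for each boundary component. Parametrize $\partial M_n$ by $\gamma_n:Y\to X$, with constant speed on each circle. The speeds lie in $[\ell_0,L]$, and
$$\nabla^{g_n}_{\gamma_n'}\gamma_n'=k_n|\gamma_n'|\,i\gamma_n' .$$
This equation and Lemma 6 bound all derivatives of $\gamma_n$. By Arzelà–Ascoli, a subsequence converges in $C^\infty$ to an immersion $\gamma:Y\to X$.

**Step 2: $\gamma$ is injective.** Suppose $\gamma(y_1)=\gamma(y_2)$ with $y_1\ne y_2$. The two branches are tangent there, because a transverse crossing would persist for the embeddings $\gamma_n$.

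By the implicit function theorem, there are disjoint arcs $I_1\ni y_1$ and $I_2\ni y_2$ with the following property. For $y\in I_1$ and large $n$, the $g_n$-geodesic normal to $\gamma_n$ at $\gamma_n(y)$ meets $\gamma_n(I_2)$ at a signed distance $w_n(y)\in(-a,a)$, counted positive inward. Moreover, $w_n$ converges uniformly to the corresponding smooth function $w$ for $g$ and $\gamma$. Tangency gives $w(y_1)=w'(y_1)=0$.

We have $w_n\ne0$ because $\gamma_n$ is injective. Also $w_n$ cannot be negative, because the outward normal geodesic of length $a$ runs across the attached collar and does not return to $\partial M_n$. So $w_n>0$, and uniformly on $I_1$,
$$\tau_n(\gamma_n(y))\le w_n(y)\le C|y-y_1|^2+o(1)\qquad(n\to\infty).$$
For each small fixed $r>0$ and all large $n$, it follows that $\tau_n\le r$ on the arc $|y-y_1|\le\sqrt{r/(2C)}$. Hence
$$N_n(r)\ge2\ell_0\sqrt{r/(2C)} .$$
For small $r$ this contradicts (3).

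**Step 3: conclusion.** Now $\gamma$ is an embedding. For large $n$, the boundary $\partial M_n$ is a normal graph over $\gamma(Y)$ of a function tending to $0$ in $C^\infty$. Cutting off this normal displacement in a fixed tubular neighbourhood gives diffeomorphisms $G_n$ of $X$ with
$$G_n(\gamma(Y))=\partial M_n,\qquad G_n\to\mathrm{id}\ \text{ in }C^\infty .$$

Each $G_n^{-1}(M_n)$ is the closure of one of the finitely many components of $X\setminus\gamma(Y)$. Along a subsequence it is therefore one fixed smooth domain $M_\infty$, diffeomorphic to $\Sigma$. On $M_\infty$ the metrics $G_n^*g_n$ converge to $g$ in $C^\infty$, up to the boundary.

The limit is flat because curvature converges. It has the given spectrum because, by the min–max principle, each Dirichlet eigenvalue is continuous under uniform convergence of metrics. Composing $G_n$ with a fixed diffeomorphism $\Sigma\to M_\infty$ gives the required maps $F_n$. ∎

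## References

[BPP] R. Brooks, P. Perry, P. Petersen, *Compactness and finiteness theorems for isospectral manifolds*, J. Reine Angew. Math. 426 (1992), 67–89.

[Ch] J. Cheeger, *Finiteness theorems for Riemannian manifolds*, Amer. J. Math. 92 (1970), 61–74.

[Gi] P. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem*, 2nd ed., CRC Press, 1995.

[Go] A. Goldman, *Le spectre de certaines mosaïques poissoniennes du plan et l'enveloppe convexe du pont brownien*, Probab. Theory Related Fields 105 (1996), 57–83.

[Ha] R. Hamilton, *A compactness property for solutions of the Ricci flow*, Amer. J. Math. 117 (1995), 545–572.

[HK] E. Heintze, H. Karcher, *A general comparison theorem with applications to volume estimates for submanifolds*, Ann. Sci. École Norm. Sup. 11 (1978), 451–470.

[HZ] A. Hassell, S. Zelditch, *Determinants of Laplacians in exterior domains*, Internat. Math. Res. Notices 1999, no. 18; arXiv:math/0002023.

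[JW] Y. Jin, Z. Wang, *The Steklov determinant and compactness of isospectral planar domains*, arXiv:2608.22330 (2026).

[Ka] M. Kac, *Can one hear the shape of a drum?*, Amer. Math. Monthly 73 (1966), no. 4, part II, 1–23.

[Kh] H. H. Khuri, *Heights on the moduli space of Riemann surfaces with circle boundaries*, Duke Math. J. 64 (1991), 555–570.

[Ki] Y.-H. Kim, *Surfaces with boundary: their uniformizations, determinants of Laplacians, and isospectrality*, Duke Math. J. 144 (2008), 73–107; arXiv:math/0609085.

[M1] R. Melrose, *Isospectral sets of drumheads are compact in $C^\infty$*, MSRI preprint, 1983.

[M2] R. Melrose, *The inverse spectral problem for planar domains*, Proc. Centre Math. Appl. Austral. Nat. Univ. 34 (1996), 137–160.

[OPS1] B. Osgood, R. Phillips, P. Sarnak, *Compact isospectral sets of surfaces*, J. Funct. Anal. 80 (1988), 212–234.

[OPS2] B. Osgood, R. Phillips, P. Sarnak, *Moduli space, heights and isospectral sets of plane domains*, Ann. of Math. 129 (1989), 293–362.

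[S] L. A. Santaló, *Integral Geometry and Geometric Probability*, Addison-Wesley, 1976.
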